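\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
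\newcommand{\mm}{\mathfrak{m}}
\newcommand{\defi}[1]{{\upshape\bfseries #1}}

\title{Extensions and filtrations in Boij--S\"oderberg theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkesch, Erman, Kummini, and Sam showed that the partial order on the extremal rays of the cone of Betti diagrams records the existence of nonzero homomorphisms. We extend their theorem from extremal rays to all rays, and from $\Hom$ to every graded piece of every $\Ext$ module. Given two Betti diagrams up to scalar multiple, we determine exactly which of these pieces can be nonzero, in terms of the two Boij--S\"oderberg decompositions. The main tool is a filtration theorem, which realizes every sufficiently large step of a Boij--S\"oderberg decomposition by a submodule. The results hold over any field and need no Cohen--Macaulay hypothesis.
\end{abstract}
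\maketitle

\section{Introduction}

Boij--S\"oderberg theory describes, up to scalar multiple, the Betti diagrams of finitely generated graded modules over $S=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is a field and $n\geq 1$. These diagrams span a cone. Its extremal rays come from \defi{pure modules}, meaning Cohen--Macaulay modules with pure resolutions, and are indexed by degree sequences $d$. Each nonzero point $\beta$ of the cone is uniquely a positive combination of pure diagrams $\pi_d$ whose degree sequences are totally ordered by the termwise order $\preceq$. We call this set of sequences the \defi{chain} of $\beta$. Section~\ref{sec:chains} recalls the details.

Berkesch, Erman, Kummini, and Sam proved that $d\preceq d'$ if and only if there are pure modules $M$ and $M'$ of types $d$ and $d'$ with $\Hom(M',M)_{\leq 0}\neq 0$ \cite[Theorem~1.1]{BEKS}. They offered this as evidence that the decomposition along a chain is the natural one. Our main result answers the same question for any two rays of the cone and for each graded piece of each $\Ext$ module. The answer is read off from the two chains.

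\begin{definition}\label{def:adm}
Let $0\leq k\leq n$ and $t\in\ZZ$, and write $\ell(d)$ for the length of $d$. A pair $(d,d')$ of degree sequences is \defi{$(k,t)$-admissible} if $k\leq \ell(d')$ and the following hold.
\begin{itemize}
\item[(L)] $d_i\leq d'_{i+k}+t$ for $0\leq i\leq n-k$.
\item[(U)] If $\ell(d)=n$ or $\ell(d')=n$, then $d'_i+t+n\leq d_{i+n-k}$ for $0\leq i\leq k$.
\end{itemize}
\end{definition}

\begin{thm}\label{thm:main}
Let $\beta$ and $\beta'$ be nonzero points of the cone of Betti diagrams. For $0\leq k\leq n$ and $t\in\ZZ$, the following are equivalent.
\begin{enumerate}
\item\label{main:ext} There are modules $M$ and $M'$, with Betti diagrams on the rays of $\beta$ and $\beta'$ respectively, such that $\Ext^k_S(M',M)_t\neq 0$.
\item\label{main:adm} There are $d$ in the chain of $\beta$ and $d'$ in the chain of $\beta'$ such that $(d,d')$ is $(k,t)$-admissible.
\end{enumerate}
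Moreover, a single pair $M,M'$ of direct sums of pure modules satisfies \eqref{main:ext} for every $(k,t)$ that satisfies \eqref{main:adm}.
\end{thm}

Taking $k=0$ and $t\leq 0$, with $\beta$ and $\beta'$ pure, recovers \cite[Theorem~1.1]{BEKS}; see Lemma~\ref{lem:adm}. For general diagrams, the theorem gives the decomposition along a chain a homological meaning: suitable direct sums of pure modules along the chains have every nonzero $\Ext$ that any modules with those diagrams can have. Other decompositions into pure diagrams need not have this property (Example~\ref{ex:other}).

We illustrate the theorem with $n=2$. Let $M'$ be pure of type $(3,4,7)$, and let $\beta(M)$ have chain $(0,2,4)\prec(1,5,7)$. Then $\Hom(M',M)_t$ can be nonzero exactly for $t\in\{-2,-1,1,2\}$. Adding a positive multiple of $\pi_{(1,2,7)}$ to $\beta(M)$ does not change which Betti numbers are nonzero, but it makes $t=0$ possible. Thus the gap at $t=0$ cannot be found from the degrees of the syzygies alone.

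The harder implication in Theorem~\ref{thm:main} is \eqref{main:ext}$\Rightarrow$\eqref{main:adm}. It would follow from the pure case if every module had a filtration realizing its chain, but such filtrations often fail to exist. Our second theorem supplies enough of one. Call $d\prec d'$ \defi{separated} if there is an index $j$ with $d_{j+1}$ finite and $d_{j+1}\leq d'_j$.

\begin{thm}\label{thm:filtration}
Let $M$ be a finitely generated graded $S$-module, and write $\beta(M)=\sum_{\sigma=0}^s\lambda_\sigma\pi_{d^\sigma}$ with $d^0\prec\dots\prec d^s$ and all $\lambda_\sigma>0$. If $d^b$ and $d^{b+1}$ are separated, then there is a graded submodule $N\subset M$ with
\[
\beta(N)=\sum_{\sigma\leq b}\lambda_\sigma\pi_{d^\sigma}\qquad\text{and}\qquad\beta(M/N)=\sum_{\sigma>b}\lambda_\sigma\pi_{d^\sigma}.
\]
\end{thm}

Eisenbud, Erman, and Schreyer proved this when $M$ has finite length, $b=0$, the separation occurs at $j=1$, and $d^0_i\leq d^1_2+i-1$ for all $i>2$ \cite[Theorem~1.3]{EES}; they treat some further cases in \cite[\S6]{EES}. Theorem~\ref{thm:filtration} removes all four restrictions.

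Several earlier results are close to Theorem~\ref{thm:main}. For modules of finite length, the bounds of Eisenbud, Huneke, and Ulrich on the regularity of $\Tor$ \cite[Theorem~2.1]{EHU} control the lowest and highest degrees of $\Ext^k$. Eisenbud and Schreyer proved analogous extremal bounds for tensor products of vector bundles, and showed that they are sharp in characteristic zero \cite{banks}. These results do not describe the degrees between the extremes. For cohomology tables, Anghel and Chindea recently distinguished the decomposition along a chain in a different way, by a majorization property of its slopes \cite[Theorem~B]{AC}.

Our proofs build on the Eisenbud--Schreyer constructions and on the positivity of their pairing \cite{ES,EE}. Two further ideas are needed. The maps in \cite{BEKS} are shown to be nonzero by finding a position where the two resolutions have generators of the same degree, and this works only at an end of the admissible range. We instead take a nonzero class in $\Ext^n(M,M)$, the Jacobian of the differential, and use (L) and (U) to factor one of its terms through $M'$. For Theorem~\ref{thm:filtration}, the difficulty is that both parts of the chain may contribute to the same Betti number, so the submodule cannot be found by sorting generators by degree. We find it by using a root twice on a product of projective lines and then exchanging the two factors.

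\subsection*{Outline}
Section~\ref{sec:chains} fixes notation and proves a first vanishing result. Section~\ref{sec:construct} constructs the extensions needed for \eqref{main:adm}$\Rightarrow$\eqref{main:ext}. Section~\ref{sec:filtration} proves Theorem~\ref{thm:filtration}, and Section~\ref{sec:vanishing} uses it to finish the proof of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} gives two consequences and discusses the limits of the results.

\section{Chains of degree sequences}\label{sec:chains}

Modules are finitely generated and graded unless stated otherwise. We write $\mm=(x_1,\dots,x_n)$ and $\beta_{i,a}(M)=\dim_\Bbbk\Tor_i(M,\Bbbk)_a$. For a free module $G$, we let $G^{<a}$ and $G^{\leq a}$ be the summands generated in the indicated degrees, and we set $G^\vee=\Hom(G,S)$.

A \defi{degree sequence} $d=(d_0,\dots,d_n)$ consists of integers $d_0<\dots<d_\ell$, followed by entries equal to $\infty$. Its \defi{length} is $\ell(d)=\ell$. We write $d\preceq d'$ if $d_i\leq d'_i$ for all $i$. The diagram $\pi_d$ has the entry $\prod_{u\leq \ell,\,u\neq i}|d_u-d_i|^{-1}$ in position $(i,d_i)$ for $i\leq\ell$, and has no other nonzero entries. By Lagrange interpolation,
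\begin{equation}\label{eq:HK}
\sum_{i,a}(-1)^i(\pi_d)_{i,a}\,\Pi(a)=0\quad\text{for every polynomial $\Pi$ of degree less than $\ell(d)$.}
\end{equation}
A \defi{pure module of type $d$} is a nonzero Cohen--Macaulay module of codimension $\ell(d)$ whose $i$th syzygies are generated in degree $d_i$ for $i\leq \ell(d)$. Its Betti diagram is a multiple of $\pi_d$.

\begin{thm}[\cite{ES,BS}]
Pure modules of every type exist. The Betti diagram of a nonzero module is uniquely a positive rational combination of diagrams $\pi_d$ whose degree sequences are totally ordered by $\preceq$.
\end{thm}

Suppose that $M$ has chain $d^{\min}\prec\dots\prec d^{\max}$. As $d$ runs over the chain, the minimal generators of $M$ have degrees $d_0$, and the socle of $M$ lies in the finite degrees $d_n-n$. The projective dimension of $M$ is $\ell(d^{\min})$. Since Hilbert series are linear in Betti diagrams, $\codim M=\ell(d^{\max})$ and
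\begin{equation}\label{eq:range}
M_a\neq 0\quad\Longrightarrow\quad d_0\leq a\leq d_n-n\ \text{ for some $d$ in the chain of $M$.}
\end{equation}

We use two forms of graded local duality. The second follows from $\Ext^n(M',M)=\Ext^n(M',S)\otimes M$.
\begin{align}
\Ext^k(M',M)_t^*&\cong\Ext^{n-k}(M,M')_{-n-t}&&\text{if $M$ or $M'$ has finite length,}\label{eq:duality}\\
\Ext^n(M',M)_t^*&\cong\Hom(M,\Hs^0_\mm(M'))_{-n-t}&&\text{for all $M$ and $M'$.}\label{eq:top}
\end{align}
We also use the acyclicity lemma of Peskine and Szpiro \cite{PS}: a complex $F_0\leftarrow\dots\leftarrow F_\ell$ of free modules is a resolution if its homology in positive degrees has codimension at least $\ell$.

Given $k$ and $t$, we encode $d$ and $d'$ by the weakly increasing sequences
\begin{equation}\label{eq:rows}
p_i=d_i-i\qquad\text{and}\qquad q_i=d'_i-i+k+t.
\end{equation}
The inequalities in (L) become $p_i\leq q_{i+k}$, and those in (U) become $q_i\leq p_{i+n-k}$.

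\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item\label{adm:sym} Suppose that $\ell(d)=n$ or $\ell(d')=n$. If $(d,d')$ is $(k,t)$-admissible, then $(d',d)$ is $(n-k,-n-t)$-admissible.
\item\label{adm:least} If $k\leq\ell(d')$ and $t$ is the least integer satisfying \textup{(L)}, then $(d,d')$ is $(k,t)$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{adm:sym}, conditions (L) and (U) are exchanged. We also need $n-k\leq\ell(d)$. This is clear if $\ell(d)=n$, and it follows from (L) if $\ell(d')=n$. In \eqref{adm:least}, we have $p_i=q_{i+k}$ for some $i\leq n-k$. Hence $q_{i'}\leq q_{i+k}=p_i\leq p_{i'+n-k}$ for all $i'\leq k$.
\end{proof}

The next proposition is proved by the argument of \cite[Proposition~2.3]{BEKS}; compare \cite[\S2]{EHU}.

\begin{prop}\label{prop:extreme}
Let $d$ be the first sequence in the chain of $M$, and let $d'$ be the last sequence in the chain of $M'$. If $\Ext^k(M',M)_t\neq 0$, then $(d,d')$ satisfies \textup{(L)}.
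\end{prop}

\begin{proof}
Suppose that $d_i>d'_{i+k}+t$. Then $d'_{i+k}$ is finite, so $i+k\leq\codim M'$. Represent a class in $\Ext^k(M',M)_t$ by a map of minimal free resolutions, with components $\phi_a\colon F'_{a+k}\to F_a$. For degree reasons, $\phi_i=0$. If $\phi_a=0$ with $1\leq a\leq i$, then $\phi_{a-1}$ is a cocycle in $\Hom(F',F_{a-1})$. It is a coboundary, because $\Ext^{a-1+k}(M',S)=0$. After a homotopy we may therefore assume that $\phi_{a-1}=0$. Eventually $\phi_0=0$, so the class is zero.
\end{proof}

\section{Construction of extensions between pure modules}\label{sec:construct}

The implication \eqref{main:adm}$\Rightarrow$\eqref{main:ext} of Theorem~\ref{thm:main} rests on the following result.

\begin{thm}\label{thm:existence}
If $(d,d')$ is $(k,t)$-admissible, then there are pure modules $M$ and $M'$ of types $d$ and $d'$ with $\Ext^k(M',M)_t\neq 0$. If $\ell(d)<n$ and $\ell(d')<n$, then $M$ and $M'$ can be chosen independently of $t$.
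\end{thm}

We first recall the pure resolutions of \cite[\S5]{ES}, in the form given in \cite[Construction~3.3]{BEKS}. We then produce a nonzero class of top degree and factor it.

On $(\PP^1)^r$, for $w\in\ZZ^r$ and $a\in\ZZ$, write $\cO(w-a)=\cO(w_1-a,\dots,w_r-a)$. Set
\[
\Pi_w(a)=\prod_u(w_u-a)\qquad\text{and}\qquad e_w(a)=\#\{u\mid w_u<a\}.
\]
By the K\"unneth formula, the cohomology of $\cO(w-a-1)$ has rank $|\Pi_w(a)|$ and is concentrated in degree $e_w(a)$. The sign of $\Pi_w(a)$, when it is nonzero, is $(-1)^{e_w(a)}$.

\begin{construction}\label{con:ES}
We work over $\ZZ$. Let $Y=(\PP^1)^r$, and let $f_1,\dots,f_{n+r}$ be the coefficients of the polynomial
\[
(x_1+x_2z+\dots+x_nz^{n-1})\prod_{u=1}^r\bigl(y_0^{(u)}+y_1^{(u)}z\bigr).
\]
Fix $c\in\ZZ$, a subset $P\subseteq[n+r]=\{1,\dots,n+r\}$, and $w\in\ZZ^r$. Consider the Koszul complex whose term in homological degree $a-c$ is
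\[
\textstyle\bigwedge^{a-c}\ZZ^P\otimes S(-a)\otimes\cO_Y(w-a-1).
\]
Its differential is $\sum_{\nu\in P}f_\nu\epsilon_\nu$, where $\epsilon_\nu$ is contraction with the $\nu$th dual basis vector. Let $G(c,P,w)$ be the total complex of its \v Cech complex on $Y$. This is a bounded complex of graded free modules of possibly infinite rank, and $G(c,P,w)(-n)=G(c+n,P,w+n)$.

Suppose that $|P|=\ell+r$, that $d$ has length $\ell$ and lies in the interval $[c,c+\ell+r]$, and that $w$ lists the other $r$ integers of this interval in increasing order. The \v Cech complexes of the line bundles split over $\ZZ$. Hence, by \cite[Lemma~3.5]{EFS}, the complex $G(c,P,w)$ is homotopy equivalent to a finite complex $F_0\leftarrow\dots\leftarrow F_\ell$ in which $F_i$ is a nonzero sum of copies of $S(-d_i)$.

Over any field, the $n+r$ forms $f_\nu$ define ample divisors on $\PP^{n-1}\times Y$ with empty intersection. So any $\ell+r$ of them vanish on a set of dimension at most $n-1-\ell$, and the homology of $F\otimes\Bbbk$ has codimension at least $\ell$. By the acyclicity lemma, $F\otimes\Bbbk$ resolves a pure module of type $d$.
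\end{construction}

Let $(G,\partial)$ be a bounded complex of graded free modules with chosen bases, and let $D_i$ be the entrywise derivative of $\partial$ with respect to $x_i$. Differentiating $\partial^2=0$ shows that $D_i$ is a cocycle in $\Hom(G,G)$. Differentiating $\partial g=g\partial$ shows that $D_i$ commutes up to homotopy with every chain map $g$. Hence, if $G$ resolves $M$, the product $D_1\cdots D_n$ defines a class
\[
J_M\in\Ext^n(M,M)_{-n}
\]
that depends only on $M$. The next lemma is a special case of the theory of Atiyah classes \cite{AL}. We include a proof.

\begin{lemma}\label{lem:jacobian}
If $\Bbbk$ has characteristic zero and $M\neq 0$ has finite length, then $J_M\neq 0$.
\end{lemma}

\begin{proof}
By \eqref{eq:duality}, evaluation at the identity gives a trace $\tr\colon\Ext^n(M,M)_{-n}\to\Bbbk$. Naturality gives $\tr(gv)=\tr(vg)$ for $g\in\Hom(M,N)_0$ and $v\in\Ext^n(N,M)_{-n}$, where $N$ has finite length. The Koszul complex shows that $J_\Bbbk$ spans $\Ext^n(\Bbbk,\Bbbk)_{-n}$. So its trace is a scalar $\kappa\neq 0$, which is the same for all twists of $\Bbbk$.

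Given $0\to M_1\xrightarrow{\iota}M\xrightarrow{\rho}M_2\to 0$, resolve $M$ by $F=F^1\oplus F^2$ with a block triangular differential, where $F^i$ is the minimal resolution of $M_i$. Then $J_M$ is represented by a map $F_n\to M$ that sends $F^1_n$ into $M_1$. Since $F_{n+1}=0$, its two components define classes $v_1\in\Ext^n(M,M_1)$ and $v_2\in\Ext^n(M_2,M)$. They satisfy
\[
J_M=\iota v_1+v_2\rho,\qquad v_1\iota=J_{M_1},\qquad \rho v_2=J_{M_2}.
\]
Thus $\tr J_M=\tr J_{M_1}+\tr J_{M_2}$. By induction, $\tr J_M=\kappa\dim_\Bbbk M\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Write $\ell'=\ell(d')$. Suppose first that $\ell(d)=n$. After shifting $d'$, we may assume that $t=0$. Choose $c\ll 0$ and then $r\gg 0$. Let $w$ list the complement of $d$ in $[c,c+n+r]$, and let $w'$ list the complement of $d'+n$ in $[c+n-k,\,c+n-k+\ell'+r]$.

Exactly $p_i-c$ entries of $w$ lie below $d_i$, in the notation \eqref{eq:rows}. Counting in the same way for $w'$, we obtain
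\[
w_u=c+u-1+N_u\qquad\text{and}\qquad w'_u=c+u-1+n-k+N'_u,
\]
where $N_u=\#\{i\mid p_i<c+u\}$ and $N'_u=\#\{i\mid q_i<c+u\}$. Condition (L) gives $N'_u\leq N_u+k$, and condition (U) gives $N_u\leq N'_u+n-k$. Therefore
\begin{equation}\label{eq:between}
w_u\leq w'_u\leq w_u+n\qquad\text{for all }u.
\end{equation}

Let $G=G(c,[n+r],w)$, and work over $\QQ$ for the moment. On $G$ we have $D_i=\sum_\nu(\partial f_\nu/\partial x_i)\epsilon_\nu$. So $D_1\cdots D_n$ is a linear combination of cocycles $h\epsilon_I$, where $h$ is a monomial of multidegree $(n,\dots,n)$ on $Y$, the set $I\subseteq[n+r]$ has $n$ elements, and $\epsilon_I=\prod_{\nu\in I}\epsilon_\nu$. By Lemma~\ref{lem:jacobian}, one of these cocycles $h\epsilon_I$ is not null-homotopic.

By \eqref{eq:between}, we can write $h=h_2h_1$ with $h_1$ of multidegree $w'-w$ and $h_2$ of multidegree $w+n-w'$. Since $k\leq\ell'$, we can choose $I_0\subseteq I_1\subseteq I$ with $|I_0|=n-\ell'$ and $|I_1|=n-k$. Let $P=[n+r]\smallsetminus I_0$. The image of $\epsilon_{I_1}$ lies in $\bigwedge\ZZ^P$, so up to sign $h\epsilon_I$ is the composite of cocycles
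\[
G\xrightarrow{\ h_1\epsilon_{I_1}\ }G(c+n-k,P,w')\xrightarrow{\ h_2\epsilon_{I\smallsetminus I_1}\ }G(c+n,[n+r],w+n)=G(-n).
\]
The middle complex resolves $M'(-n)$, where $M'$ is pure of type $d'$. The last complex resolves $M(-n)$, where $M$ is pure of type $d$. The second map lowers homological degree by $k$ and is not null-homotopic. Hence $\Ext^k(M',M)_0\neq 0$ over $\QQ$. By Construction~\ref{con:ES}, this group is computed over every field by one finite complex of finitely generated free abelian groups. Its dimension over $\Bbbk$ is therefore at least its dimension over $\QQ$.

If $\ell(d)<n=\ell'$, apply the first case to $(d',d)$, using Lemma~\ref{lem:adm}\eqref{adm:sym} and \eqref{eq:duality}.

Finally, suppose that $n_0=\max\{\ell(d),\ell'\}<n$. If $n_0=0$, take $M$ and $M'$ free of rank one. Otherwise, let $t_0$ be the least integer satisfying (L). By Lemma~\ref{lem:adm}\eqref{adm:least} and the previous cases, there are pure modules over $\Bbbk[x_1,\dots,x_{n_0}]$ whose $\Ext^k$ is nonzero in degree $t_0$. Extending scalars to $S$ tensors this module with $\Bbbk[x_{n_0+1},\dots,x_n]$. The result is nonzero in every degree $t\geq t_0$.
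\end{proof}

\begin{proof}[Proof of \eqref{main:adm}$\Rightarrow$\eqref{main:ext} and of the last assertion in Theorem~\ref{thm:main}]
If $d$ or $d'$ has length $n$, then only finitely many $(k,t)$ are admissible for $(d,d')$. So, by Theorem~\ref{thm:existence}, finitely many pairs of pure modules account for all $(k,t)$ that satisfy \eqref{main:adm}. Form the direct sums of these modules, and add pure summands from the two chains until the Betti diagrams lie on the rays of $\beta$ and $\beta'$.
\end{proof}

\section{Construction of submodules from separated chains}\label{sec:filtration}

This section proves Theorem~\ref{thm:filtration}. Let $(F,\partial)$ be the minimal free resolution of $M$. Write $\beta(M)=\beta^-+\beta^+$, where $\beta^-$ is the sum of the terms with $\sigma\leq b$. Set $d=d^b$, $\ell=\ell(d)\geq 1$, and $m=\ell-1$. Then
\[
\beta^-_{i,a}=0\ \text{ for }a>d_i,\qquad\qquad\beta^+_{i,a}=0\ \text{ for }a<d_i.
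\]
Every sequence contributing to $\beta^-$ has length at least $\ell$, so \eqref{eq:HK} gives
\begin{equation}\label{eq:HKlow}
\sum_{i,a}(-1)^i\beta^-_{i,a}\Pi_w(a)=0\qquad\text{for all }w\in\ZZ^m.
\end{equation}

For $i\leq\ell$, a \defi{cut} of $F_i$ is a graded free summand $A_i$ with $F_i^{<d_i}\subseteq A_i\subseteq F_i^{\leq d_i}$. Let $\alpha_i$ be the number of its generators of degree $d_i$. The cut is \defi{balanced} if $\alpha_i=\beta^-_{i,d_i}$. A \defi{splitting at $j$} is a pair of cuts $A_j,A_{j+1}$ with $\partial A_{j+1}\subseteq A_j$. It is balanced if both cuts are.

The proof has three steps.
\begin{enumerate}
\item Separation gives a balanced splitting at one position.
\item A balanced splitting extends to a subcomplex $A\subset F$ with Betti diagram $\beta^-$ (Proposition~\ref{prop:propagate}).
\item Both $A$ and $F/A$ are resolutions.
\end{enumerate}
The cuts are defined below by kernels of $\Bbbk$-linear maps, so their formation commutes with field extension. We may therefore assume that $\Bbbk$ is algebraically closed.

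By generic flatness, there is a dense open set $U$ of $m$-planes $\Lambda\subseteq\PP^{n-1}$ such that $\widetilde F|_\Lambda$ has homology only in degree $0$. For $\Lambda\in U$, let $\mu\colon Y=(\PP^1)^m\to\Lambda$ be the map given by multiplication of binary linear forms, followed by any linear isomorphism $\PP^m\cong\Lambda$. It is finite, flat, and symmetric in the factors of $Y$, and $\mu^*\cO(1)=\cO(1,\dots,1)$. For a free module $G$ and $w\in\ZZ^m$, set
\[
\Hs^e_w(G)=\Hs^e\bigl(Y,\mu^*\widetilde G\otimes\cO(w-1)\bigr).
\]
These are the cohomology groups of $\widetilde G$ tensored with the sheaves of \cite[\S6]{ES}, except that we allow $w$ to have repeated entries. We need two properties.
\begin{itemize}
\item[(D)] By Serre duality, $\Hs^e_w(G)^*\cong\Hs^{m-e}_{-w}(G^\vee)$, naturally in $G$.
\item[(F)] Suppose that no entry of $w$ lies in $[a,a']$, and let $e=e_w(a)$. If a form of degree $a'-a$ induces the zero map $\Hs^e_w(S(-a'))\to\Hs^e_w(S(-a))$, then it vanishes on $\Lambda$.
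\end{itemize}
For (F), note that on each $\PP^1$ the binary forms of degree $a'-a$ act faithfully on the relevant cohomology, and that a tensor product of injective linear maps is injective.

The first lemma is a version of the Eisenbud--Schreyer positivity argument \cite{ES,EE}, in which we keep track of what the functional bounds.

\begin{lemma}\label{lem:positivity}
Let $A_j,A_{j+1}$ be a splitting at $j$. Let $w=(w_i)$ be a weakly increasing sequence indexed by $\{0,\dots,\ell\}\smallsetminus\{j,j+1\}$, with $w_i<d_j$ for $i<j$ and $w_i>d_{j+1}$ for $i>j+1$. Let $\gamma_{i,a}$ be the number of generators of degree $a$ in $A_i$ if $i\in\{j,j+1\}$, in $F_i$ if $i>\ell$, and in $F_i^{<w_i}$ otherwise. Set
\[
\chi(w)=\sum_{i,a}(-1)^i\gamma_{i,a}\Pi_w(a).
\]
Then each of the spaces
\[
\coker\bigl(\Hs^j_w(A_{j+1})\to\Hs^j_w(A_j)\bigr)\quad\text{and}\quad\ker\bigl(\Hs^j_w(F_{j+1}/A_{j+1})\to\Hs^j_w(F_j/A_j)\bigr)
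\]
has dimension at most $\chi(w)$.
\end{lemma}

\begin{proof}
By \cite[Lemma~3.5]{EFS}, the hypercohomology of $\mu^*\widetilde F\otimes\cO(w-1)$ is computed by a complex $C$ with $C_l=\bigoplus_i\Hs^{i-l}_w(F_i)$. Its differential, which we also call $\partial$, strictly lowers $i$. The component that lowers $i$ by one is induced, up to sign, by the differential of $F$. Since $\Lambda\in U$, the complex $C$ is exact in positive degrees.

Put $C^-_l=C_l$ for $l\geq 2$, put $C^-_l=0$ for $l<0$, and put
\[
C_1^-=\Hs^j_w(A_{j+1})\oplus\bigoplus_{i\leq j}\Hs^{i-1}_w(F_i),\qquad C_0^-=\Hs^j_w(A_j)\oplus\bigoplus_{i<j}\Hs^i_w(F_i).
\]
Then $\partial C_1^-\subseteq C_0^-$.

A generator of $F_i$ of degree $a$, with $\Pi_w(a)\neq 0$, contributes to $C_l$ for $l=i-e_w(a)$. If $i<j$, then $l\geq 0$ exactly when $a<w_i$. If $j+1<i\leq\ell$, then $l\geq 2$ exactly when $a<w_i$. If $i>\ell$, then always $l\geq 2$. For $i\in\{j,j+1\}$, generators of $A_i$ have $l\geq i-j$, and generators of $F_i/A_i$ have $l\leq i-j$. Thus the generators that contribute to $C^-$ are those counted by $\gamma$, and $\chi(w)=\sum_l(-1)^l\dim C_l^-$.

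Exactness gives $\sum_{l\geq 2}(-1)^l\dim C_l=\dim\partial C_2$. It also shows that $\partial$ has kernel $C_1^-\cap\partial C_2$ on $C_1^-$. Hence
\[
\chi(w)=\dim\frac{C_0^-}{\partial C_1^-}+\dim\frac{\partial C_2+C_1^-}{C_1^-}.
\]
The cokernel in the statement is a quotient of $C_0^-/\partial C_1^-$. The kernel in the statement embeds in $\partial^{-1}(C_0^-)/C_1^-$. The latter space maps to $C_0^-/\partial C_1^-$ with kernel $(\partial C_2+C_1^-)/C_1^-$, so its dimension is at most $\chi(w)$.
\end{proof}

Let $w^j$ be the sequence obtained from $(d_0,\dots,d_\ell)$ by omitting $d_j$ and $d_{j+1}$. For any splitting at $j$, Lemma~\ref{lem:positivity} and \eqref{eq:HKlow} give
\begin{equation}\label{eq:chi}
0\leq\chi(w^j)=(\alpha_j-\beta^-_{j,d_j})\,|\Pi_{w^j}(d_j)|-(\alpha_{j+1}-\beta^-_{j+1,d_{j+1}})\,|\Pi_{w^j}(d_{j+1})|.
\end{equation}
In particular, $\chi(w^j)=0$ for a balanced splitting. The next lemma converts this into information about an adjacent differential.

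\begin{lemma}\label{lem:three}
Let $G_2\xrightarrow{\varphi}G_1\xrightarrow{\psi}G_0$ be a complex of free modules whose maps have entries in $\mm$. Suppose that $G_0$ and $G_1$ are generated in degrees at least $\theta$. Let $w\in\ZZ^m$ have distinct entries, none equal to $\theta$, and set $e=e_w(\theta)$. Let $\delta$ be the least entry of $w$ greater than $\theta$, or $\infty$ if there is none. Assume that $\Hs^e_w(\psi)$ is injective for all $\Lambda\in U$ and all choices of $\mu$.
\begin{enumerate}
\item\label{three:low} The map $\varphi$ vanishes on $G_2^{<\delta}$.
\item\label{three:shared} Suppose that $\delta<\infty$. Write $G_2^{\leq\delta}=G_2^{<\delta}\oplus(V\otimes S(-\delta))$ and $V'=V\cap\ker\varphi$. Let $w^+$ be obtained from $w$ by replacing $\delta$ with $\delta+1$. Then
\[
\dim(V/V')\cdot|\Pi_{w^+}(\delta)|\leq\dim\ker\Hs^e_{w^+}(\psi).
\]
\end{enumerate}
\end{lemma}

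\begin{proof}
Since $\Hs^e_w(\psi)$ is injective, $\Hs^e_w(\varphi)=0$. By (F), the entries of $\varphi$ on $G_2^{<\delta}$ vanish on every $\Lambda\in U$. This proves \eqref{three:low}.

For \eqref{three:shared}, we may replace $G_2$ by $V\otimes S(-\delta)$, and $G_1,G_0$ by $G_1^{<\delta},G_0^{<\delta}$. Reorder $w$ as $(\delta,w')$. Twist the pullback of the complex to $Y$ by $\cO(0,w'-1)$, and push it forward to the first factor. No entry of $w'$ lies in $[\theta,\delta]$, so only the $e$th direct images are nonzero. We obtain a complex on $\PP^1$,
\[
V\otimes H\otimes\cO(-\delta)\xrightarrow{\ \varphi'\ }\GG_1\xrightarrow{\ \psi'\ }\GG_0.
\]
Here $H=\bigotimes_uH_u$, where $H_u$ is the nonzero cohomology group of $\cO_{\PP^1}(w'_u-\delta-1)$. Each $\GG_i$ is a sum of line bundles $\cO(-a)$ with $\theta\leq a<\delta$.

By hypothesis, $(\ker\psi')(\delta-1)$ has no sections. So $\ker\psi'$ is a sum of line bundles $\cO(-a)$ with $a\geq\delta$. It follows that $\ker\varphi'=K\otimes\cO(-\delta)$ for a subspace $K\subseteq V\otimes H$, and that the image $\mathcal I$ of $\varphi'$ is a direct summand of $\ker\psi'$. The sheaf $\GG_1/\mathcal I$ is an extension of a subsheaf of $\GG_0$ by $(\ker\psi')/\mathcal I$. Hence it is locally free, and $(\GG_1/\mathcal I)(v-1)$ has no sections for $v<\theta$.

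Consequently $\mathcal I(v-1)\to\GG_1(v-1)$ is injective on $\Hs^1$ for $v<\theta$. It is also injective on $\Hs^0$ for every $v$. So, whenever $v<\theta$ or $v>\delta$,
\begin{equation}\label{eq:kernel}
\ker\Hs^\bullet_{(v,w')}(\varphi)=K\otimes\Hs^\bullet(\PP^1,\cO(v-\delta-1)).
\end{equation}

Now take $v=w'_u$. The right side of \eqref{eq:kernel} is $K\otimes H_u$, inside a tensor product that contains two copies of $H_u$. Since $\mu$ is symmetric, this subspace is preserved by exchanging the two copies. It is stable under all endomorphisms of the new copy, and so it is stable under all endomorphisms of the old one. Thus $K$ is stable under $\operatorname{End}(H_u)$ for every $u$. This means that $K=V''\otimes H$ for some subspace $V''\subseteq V$.

We claim that $V''=V'$. For a linear space $\Gamma\subseteq\PP^{n-1}$, let $V(\Gamma)$ consist of those $z\in V$ for which $\varphi(z)$ vanishes on $\Gamma$. The fiber of $Y$ over $y\in\PP^1$ maps onto a hyperplane $\Gamma_y\subset\Lambda$. Since $\GG_1/\mathcal I$ is locally free, the fiber of $\varphi'$ at $y$ has kernel $K$. Applying (F) on $\Gamma_y$ gives $V''=V(\Gamma_y)$. The hyperplanes $\Gamma_y$ cover $\Lambda$, so $V''=V(\Lambda)$ as well.

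Every hyperplane of $\Lambda$ is some $\Gamma_y$ for a suitable $\mu$. Thus $V(\Gamma)=V(\Lambda)$ whenever $\Gamma$ is a hyperplane in a plane $\Lambda\in U$. For a fixed such $\Gamma$, the planes of $U$ containing $\Gamma$ have dense union in $\PP^{n-1}$. Hence $V(\Gamma)=V'$, and the claim follows.

Finally, \eqref{eq:kernel} with $v=\delta+1$ shows that $\Hs^e_{w^+}(\varphi)$ has rank $\dim(V/V')\cdot|\Pi_{w^+}(\delta)|$. Its image lies in the kernel of $\Hs^e_{w^+}(\psi)$.
\end{proof}

\begin{prop}\label{prop:propagate}
A balanced splitting at $j$ extends to a subcomplex $A\subset F$ such that $A_i$ is a balanced cut for $i\leq\ell$ and $A_i=F_i$ for $i>\ell$.
\end{prop}

\begin{proof}
It suffices to extend a balanced splitting by one step in each direction. Since $\chi(w^j)=0$, both spaces in Lemma~\ref{lem:positivity} vanish for $w=w^j$.

To move up, apply Lemma~\ref{lem:three} to
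\[
F_{j+2}\to F_{j+1}/A_{j+1}\to F_j/A_j
\]
with $w=w^j$ and $\theta=d_j$. If $j+1=\ell$, then $\delta=\infty$, and we obtain $\partial F_{\ell+1}\subseteq A_\ell$. Otherwise $\delta=d_{j+2}$, and the cut $A_{j+2}=F_{j+2}^{<\delta}\oplus(V'\otimes S(-\delta))$ satisfies $\partial A_{j+2}\subseteq A_{j+1}$.

For the sequence $w^+$, the numbers $\gamma_{i,a}$ and $\beta^-_{i,a}$ differ only at roots of $\Pi_{w^+}$ and at $(j+2,\delta)$. So \eqref{eq:HKlow} gives
\[
\chi(w^+)=\beta^+_{j+2,\delta}\,|\Pi_{w^+}(\delta)|.
\]
Lemmas~\ref{lem:positivity} and~\ref{lem:three} now give $\dim(V/V')\leq\beta^+_{j+2,\delta}$, that is, $\alpha_{j+2}\geq\beta^-_{j+2,\delta}$. The reverse inequality is \eqref{eq:chi} for the new splitting at $j+1$. So $A_{j+2}$ is balanced.

To move down, suppose that $j\geq 1$. By (D), we may apply Lemma~\ref{lem:three} to
\[
F_{j-1}^\vee\to A_j^\vee\to A_{j+1}^\vee
\]
with $w=-w^j$, $\theta=-d_{j+1}$, and $\delta=-d_{j-1}$. Here $V$ is dual to the space of generators of $F_{j-1}$ of degree $d_{j-1}$. The annihilator of $V'$ defines a cut $A_{j-1}$ with $\partial A_j\subseteq A_{j-1}$ and $\alpha_{j-1}=\dim(V/V')$.

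Let $w^-$ be obtained from $w^j$ by replacing $d_{j-1}$ with $d_{j-1}-1$. As before, \eqref{eq:HKlow} gives
\[
\chi(w^-)=\beta^-_{j-1,d_{j-1}}\,|\Pi_{w^-}(d_{j-1})|.
\]
By (D), the kernel in Lemma~\ref{lem:three}\eqref{three:shared} is dual to the cokernel in Lemma~\ref{lem:positivity} for $w^-$. Hence $\alpha_{j-1}\leq\beta^-_{j-1,d_{j-1}}$. The reverse inequality is \eqref{eq:chi} for the new splitting at $j-1$.
\end{proof}

The last lemma tests exactness against the sequences $w^0,\dots,w^m$. It was suggested by the supernatural analogues of Beilinson monads, due to Erman and Sam in characteristic zero \cite{monads}.

\begin{lemma}\label{lem:exact}
Let $A$ be a bounded complex of free modules. If $\mu^*\widetilde A\otimes\cO(w^j-1)$ has no hypercohomology for $j=0,\dots,m$, then $\widetilde A$ is exact at every point of $\Lambda$.
\end{lemma}

\begin{proof}
For $0\leq u\leq m$ and $0\leq j\leq m-u$, let $w^{u,j}$ be obtained from $(d_0,\dots,d_\ell)$ by omitting $d_j,\dots,d_{j+u+1}$. We claim that, for every $y\in(\PP^1)^u$, the restriction of $\mu^*\widetilde A$ to $\{y\}\times(\PP^1)^{m-u}$ has no hypercohomology after twisting by $\cO(w^{u,j}-1)$. By symmetry, the order of the entries is irrelevant. The case $u=0$ is the hypothesis.

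Assume the claim for $u<m$, and let $j\leq m-u-1$. Twist by $\cO(0,w^{u+1,j}-1)$ and push forward to the first remaining factor, obtaining a complex $Z$ on $\PP^1$. Adjoining $d_{j+u+2}$ to $w^{u+1,j}$ gives $w^{u,j}$, and adjoining $d_j$ gives $w^{u,j+1}$. So two different twists of $Z$ have no hypercohomology. Every bounded complex of coherent sheaves on $\PP^1$ is quasi-isomorphic to a sum of shifts of line bundles and torsion sheaves, so $Z$ is exact. Base change gives the claim for $u+1$. The case $u=m$ says that every fiber of $\mu^*\widetilde A$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
Choose $j$ with $d_{j+1}$ finite and $d_{j+1}\leq d_j^{b+1}$. The cuts $A_j=F_j^{\leq d_j}$ and $A_{j+1}=F_{j+1}^{\leq d_{j+1}}$ are balanced, because $d_j<d_j^{b+1}$ and $d_{j+1}<d^{b+1}_{j+1}$. Since $F$ is minimal, $\partial A_{j+1}\subseteq F_j^{<d_{j+1}}=A_j$. Proposition~\ref{prop:propagate} now gives a subcomplex $A$, termwise a summand of $F$, such that $A$ and $F/A$ have Betti diagrams $\beta^-$ and $\beta^+$.

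Fix $\Lambda\in U$, and let $w$ be any of $w^0,\dots,w^m$. Write $\mathbb H_l(-)$ for the hypercohomology of $\mu^*\widetilde{(-)}\otimes\cO(w-1)$ in cohomological degree $-l$. By the degree count in the proof of Lemma~\ref{lem:positivity}, the terms of $A$ contribute only to $l\geq 0$, and the terms of $F/A$ contribute only to $l\leq 1$. The exact sequence
\[
\mathbb H_{l+1}(F/A)\to\mathbb H_l(A)\to\mathbb H_l(F)
\]
shows that $\mathbb H_l(A)=0$ for $l\geq 1$. The Euler characteristic is zero by \eqref{eq:HKlow}, so $\mathbb H_0(A)=0$ too.

By Lemma~\ref{lem:exact}, the support of the homology of $A$ misses the $(\ell-1)$-plane $\Lambda$. So this homology has codimension at least $\ell$. For $i\geq 1$, the module $\Hs_i(F/A)$ embeds in $\Hs_{i-1}(A)$. Since $F/A$ has length at most $\ell$, the acyclicity lemma shows that $F/A$ is a resolution. It follows that $A$ is a resolution and that $N=\Hs_0(A)$ embeds in $M$. Both resolutions are minimal, so $\beta(N)=\beta^-$ and $\beta(M/N)=\beta^+$.
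\end{proof}

\section{Vanishing of extensions between arbitrary modules}\label{sec:vanishing}

We now prove the remaining implication.

\begin{proof}[Proof of \eqref{main:ext}$\Rightarrow$\eqref{main:adm} in Theorem~\ref{thm:main}]
Suppose that $\Ext^k(M',M)_t\neq 0$ but that no pair from the two chains is admissible. Choose such $M$ and $M'$ with the total size of the chains as small as possible. If two consecutive members of either chain were separated, then Theorem~\ref{thm:filtration} and the long exact sequence of $\Ext$ would give a smaller counterexample. So no consecutive members are separated.

Use \eqref{eq:rows} to encode the chain of $M$ by sequences $p$ and the chain of $M'$ by sequences $q$. Let $p^+$ and $q^+$ denote successors in these chains. The absence of separation says that
\begin{equation}\label{eq:interlace}
p^+_i\leq p_{i'}\quad\text{and}\quad q^+_i\leq q_{i'}\qquad\text{whenever }i<i'.
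\end{equation}
Call $(p,q)$ \defi{high} if $p_i>q_{i+k}$ for some $i\leq n-k$, and \defi{low} otherwise. A high pair stays high when $p$ increases or $q$ decreases. A low pair satisfies (L) but is not admissible. So it has $q_k=\infty$, or it has $q_{i'}>p_{i'+n-k}$ for some $i'\leq k$.

\smallskip
\emph{Both kinds of pair occur.} Proposition~\ref{prop:extreme} shows that $(p^{\min},q^{\max})$ is low. Suppose that every pair is low. Since $k$ is at most the projective dimension of $M'$, we have $q^{\min}_k<\infty$. So $(p^{\max},q^{\min})$ violates (U). Proposition~\ref{prop:extreme}, with the two modules exchanged, gives $\Ext^{n-k}(M,M')_{-n-t}=0$. By \eqref{eq:duality} and \eqref{eq:top}, neither module has finite length and $k<n$.

Thus $p_n^{\max}=q_n^{\max}=\infty$. The failure of (U) then forces $q_n^{\min}<\infty$. Choose $q$ with $q_n<\infty=q_n^+$. By \eqref{eq:interlace}, $q^+_k$ is finite. So $(p^{\max},q^+)$ is admissible, a contradiction. Hence some pair is high, and in particular $(p^{\max},q^{\min})$ is high.

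\smallskip
\emph{Passing between low and high pairs.} Suppose that $(p,q)$ is low and $(p^+,q)$ is high. Then $q_k<\infty$, so there are indices $i\leq n-k$ and $i'\leq k$ with
\[
p_i^+>q_{i+k}\geq q_{i'}>p_{i'+n-k}.
\]
By \eqref{eq:interlace}, the only possible choices are $i=n-k$ and $i'=0$. Hence
\begin{equation}\label{eq:X1}
p_{n-k}<q_0\leq q_n<p^+_{n-k}.
\end{equation}

Suppose instead that $(p,q)$ is high and $(p,q^+)$ is low. Choose $i$ with $p_i>q_{i+k}$. If $q_k^+=\infty$, then \eqref{eq:interlace} forces $i=0$. Otherwise there is $i'\leq k$ with
\[
q^+_{i'}>p_{i'+n-k}\geq p_i>q_{i+k},
\]
and the only possible choices are $i=0$ and $i'=k$. Hence
\begin{equation}\label{eq:X2}
q_k<p_0,\qquad\text{and either}\quad q_k^+=\infty\quad\text{or}\quad p_n<q_k^+.
\end{equation}

If a high pair has low neighbors in both directions, then its index $i$ equals both $n-k$ and $0$. So there is no such pair when $k<n$. In that case the low pairs form a product set: otherwise, a high pair that is minimal in the product of the two projections of this set would have two low neighbors. Likewise, if a low pair has high neighbors in both directions, then its index $i'$ equals both $0$ and $k$. So the high pairs form a product set when $k>0$.

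Let $F$ and $F'$ be the minimal free resolutions of $M$ and $M'$.

\smallskip
\emph{Case $0<k<n$.} Two nonempty product sets partition the set of pairs. Hence being high depends only on $q$ or only on $p$. In the first case, there is one $q$ for which \eqref{eq:X2} holds for all $p$. By \eqref{eq:range}, this gives $\Hom(F'_k,M)_t=0$, a contradiction.

In the second case, there is one $p$ for which \eqref{eq:X1} holds for all $q$. Then $M'$ has finite length, and \eqref{eq:range} gives $\Hom(F_{n-k},M')_{-n-t}=0$. This contradicts \eqref{eq:duality}.

\smallskip
\emph{Case $k=0$.} Every low pair has $q_0>p_n$. If $q_n^{\max}=\infty$, then \eqref{eq:X1} shows that $(p^{\max},q^{\max})$ is low, so $p_n^{\max}<\infty$. Thus $M$ or $M'$ has finite length.

Let $\phi\colon M'\to M$ be nonzero of degree $t$. Choose a minimal generator $g$ of $M'$ with $\phi(g)\neq 0$, and a nonzero homogeneous socle element in $S\phi(g)$. The degree of $\phi(g)$ is $q_0$ for some $q$, and the degree of the socle element is $p_n$ for some $p$. These satisfy
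\[
p_0^{\min}\leq q_0\leq p_n\leq q_n^{\max}.
\]
Start from the low pair $(p^{\min},q^{\max})$. The first inequality and \eqref{eq:X2} show that $(p^{\min},q)$ is low. The last inequality and \eqref{eq:X1} show that $(p,q^{\max})$ is low. The low pairs form a product set, so $(p,q)$ is low. This contradicts the middle inequality.

\smallskip
\emph{Case $k=n$.} Every high pair has $p_0>q_n$. By \eqref{eq:top}, there is a nonzero map $M\to\Hs^0_\mm(M')$ of degree $-n-t$. Choosing a generator and a socle element as above gives $p$ and $q$ with $q_n<\infty$ and
\[
q_0^{\min}\leq p_0\leq q_n\leq p_n^{\max}.
\]
Start from the high pair $(p^{\max},q^{\min})$. The first inequality and \eqref{eq:X1} show that $(p,q^{\min})$ is high. The last inequality and \eqref{eq:X2} show that $(p^{\max},q)$ is high. The high pairs form a product set, so $(p,q)$ is high. This contradicts the middle inequality.
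\end{proof}

\section{Remarks on consequences and limits}\label{sec:remarks}

Each of the two main theorems restricts the chains of familiar modules.

\begin{cor}
If $\Hs^{n-k}_\mm(M)\neq 0$, then the chain of $M$ contains a sequence of length $k$.
\end{cor}

\begin{proof}
By local duality, $\Ext^k(M,S)\neq 0$. The chain of $S$ is $d=(0,\infty,\dots,\infty)$, and a pair $(d,d')$ can be $(k,t)$-admissible only if $\ell(d')=k$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}
Let $I\subsetneq S$ be a homogeneous ideal, and let $d\prec d'$ be consecutive in the chain of $S/I$. Then $d_j\leq d'_j<d_{j+1}$ for all $j<\ell(d)$.
\end{cor}

\begin{proof}
Otherwise Theorem~\ref{thm:filtration} would write $\beta_{0,0}(S/I)=1$ as a sum of two positive integers.
\end{proof}

The next two examples, both with $n=2$, show that certain features of the theorems cannot be removed.

\begin{example}\label{ex:other}
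In Theorem~\ref{thm:main}, the chain cannot be replaced by an arbitrary decomposition into pure diagrams. Let $\beta=\pi_{(0,1,4)}+\pi_{(0,2,3)}$ and $d'=(0,1,3)$. Neither summand of $\beta$ forms a $(0,0)$-admissible pair with $d'$. However, the chain of $\beta$ begins with $d'$, so a nonzero homomorphism of degree $0$ does exist for suitable modules.
\end{example}

\begin{example}
Let $M=\Bbbk[x,y]/(x,y^2)$, the example discussed in \cite[\S2]{questions}. Its chain is $(0,1,3)\prec(0,2,3)$. Being cyclic, $M$ has no submodule as in Theorem~\ref{thm:filtration}. So the inequality $d_{j+1}\leq d'_j$ in the definition of separation cannot be weakened to $d_{j+1}\leq d'_j+1$.

The same diagram shows that scalar multiples are needed in Theorem~\ref{thm:main}. A pure module $M'$ of type $(0,1,3)$ is a direct sum of copies of a module of length $3$ with simple socle in degree $1$. A module whose Betti diagram is exactly $\beta(M)$ has length $2$ and simple socle in degree $1$. A nonzero map of degree $0$ from a summand of $M'$ to such a module would be injective, which is impossible. Yet $((0,1,3),(0,1,3))$ is $(0,0)$-admissible.
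\end{example}

Two questions are not settled here. Theorem~\ref{thm:main} allows both modules to vary. They cannot both be prescribed \cite[Remark~3.2]{BEKS}, and we do not know whether, in the pure case, one of them always can be. We have also not treated cohomology tables, where analogues of Theorems~\ref{thm:main} and~\ref{thm:filtration} would extend \cite[Theorem~1.2]{BEKS}.

\end{document}
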